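\documentclass[11pt, oneside]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{geometry}
\numberwithin{equation}{section}

\newcommand{\Di}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\mathrm{id}}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}[Th]{Lemma}
\newtheorem*{ThA}{Theorem A}
\theoremstyle{definition}
\newtheorem{R}[Th]{Remark}

\begin{document}

\title[A Short Proof of Brudnyi's Stable Rank Theorem]{A Short Proof of Brudnyi's Stable Rank Theorem for Coverings of Bordered Riemann Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Bass stable rank, bounded holomorphic function, Fuchsian group, canonical factorization, elementary matrix}
\subjclass[2020]{Primary 30H50. Secondary 30F35, 46J15.}

\begin{abstract}
Brudnyi proved that $H^\infty$ has Bass stable rank one on every unbranched covering of a finite bordered Riemann surface, with estimates independent of the covering. We deduce this directly from Treil's theorem for the disk, by means of one infinite product over a Fuchsian group.
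\end{abstract}

\maketitle

\section{Formulation of Main Results}

Throughout, $S$ is a finite bordered Riemann surface, that is, the interior of a compact connected Riemann surface $\bar S$ with nonempty border, and $S'$ is an unbranched covering of $S$, possibly disconnected. We consider the algebra $H^\infty(S')$ of bounded holomorphic functions on $S'$ with the supremum norm $\|\cdot\|$. The unit disk and the unit circle are denoted by $\Di$ and $\T$, and $H^\infty$ stands for $H^\infty(\Di)$. Our aim is to give a short proof of Brudnyi's theorem \cite{Br3} on the stable rank of $H^\infty(S')$.

A commutative unital ring $A$ has {\em stable rank one} in the sense of Bass \cite{B}, or is a {\em $B$-ring}, if for all $f,g\in A$ with $Af+Ag=A$ the set $f+Ag$ contains an invertible element. For the disk, Treil \cite[Thm.\,1]{T} established this property in a quantitative form.

\begin{ThA}
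For each $\varepsilon>0$ there is a constant $T(\varepsilon)$ with the following property. If $f,g$ belong to the closed unit ball of $H^\infty$ and $|f|+|g|\ge\varepsilon$ on $\Di$, then some $G\in H^\infty$ satisfies
\[
|G|\le T(\varepsilon)\quad\text{and}\quad |f+gG|\ge 1/T(\varepsilon)\quad\text{on }\Di .
\]
\end{ThA}

Starting from this result, Tolokonnikov \cite{To} obtained stable rank one for finitely connected surfaces and for certain Behrens domains. Arbitrary coverings $S'$, whose topology may be infinite, were treated by Brudnyi. His main result \cite[Thm.\,1.1]{Br3}, which we reprove, is the following.

\begin{Th}\label{te1}
For each $\delta>0$ there is a constant $C=C(\delta,S)$, the same for all coverings $S'$ of $S$, with the following property. If $f,g$ belong to the closed unit ball of $H^\infty(S')$ and $|f|+|g|\ge\delta$ on $S'$, then for some $G\in H^\infty(S')$ the function $\Phi=f+gG$ has an inverse in $H^\infty(S')$, and
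\[
\|G\|\le C,\qquad \|\Phi^{-1}\|\le C .
\]
\end{Th}

Its qualitative content is

\begin{Th}\label{te2}
The Bass stable rank of $H^\infty(S')$ equals one.
\end{Th}

\begin{R}
In \cite{Br3} the order is reversed. Theorem \ref{te2} is proved first, as an extension problem on the maximal ideal space of $H^\infty(S')$. In addition to Theorem A, that proof uses the corona theorem for $S'$, the structure of the maximal ideal space, a polyhedral decomposition of $\bar S$, and a cohomological strengthening of Theorem A from \cite{Br2}. The existence of $C$ is then obtained indirectly. Of these tools we keep only Theorem A, which we do not reprove. Everything else we need is classical function theory, and $C$ is given explicitly in terms of Treil's constant, see \eqref{final}.
\end{R}

We also recover the application to matrices given in \cite[Thm.\,1.4]{Br3}. An {\em elementary} matrix is one obtained from the identity by changing a single entry off the diagonal.

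\begin{Th}\label{te3}
If all entries of $A\in SL_n(H^\infty(S'))$ have norm at most $M$, then $A$ factors into at most $(n-1)(\frac{3n}{2}+1)$ elementary matrices with entries bounded in terms of $M$, $n$ and $S$ alone.
\end{Th}

Following Forelli \cite{F} and Earle and Marden \cite{EM} (see \cite{Br1} for coverings), we write $S=\Di/\Gamma$, solve the problem on $\Di$ and then restore invariance. In those papers invariance is restored by a linear projection, which need not preserve invertibility. We multiply instead. After a preliminary adjustment of $f$, we take the factor $f_\gamma$ of $f$ carried by each translate $\gamma D$ of a fundamental set $D$. Theorem A, applied with a weight, makes $f_\gamma+gu_\gamma$ invertible with $\sum_\gamma|u_\gamma|$ bounded, and the required function is
\[
\Phi=f\prod_{\gamma\in\Gamma}\frac{f_\gamma+gu_\gamma}{f_\gamma}.
\]
The separate ingredients are familiar. The weight comes from a Poincar\'e series, as in \cite{EM}. Splitting a function into factors according to the location of its zeros is a usual tool on multiply connected domains, cf.\ \cite{To}, \cite{MRSW}. An auxiliary factor is attached to $g$ before Theorem A is applied also in \cite{MSW}.

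The weight and the factors are constructed in Section 2. Theorem \ref{te1} is proved in Section 3, and its two consequences in Section 4.

\section{Auxiliary Results}

\noindent{\bf 2.1.} We use the classical uniformization of $\bar S$ (see, e.g., \cite{F}, \cite{EM}). There are a group $\Gamma$ of M\"obius automorphisms of $\Di$ and a $\Gamma$-invariant relatively open set $\Omega\subset\bar\Di$ containing $\Di$ (the complement of the limit set) such that $\Gamma$ acts on $\Omega$ freely and properly discontinuously, and $\bar S=\Omega/\Gamma$ as bordered Riemann surfaces. In particular, $S=\Di/\Gamma$.

Divide $\bar S$ into finitely many Borel sets, each with closure in an evenly covered open set, and lift each of them to one sheet. The union $D$ of the lifts is a Borel set with compact closure in $\Omega$, and the sets $\gamma D$, $\gamma\in\Gamma$, form a partition of $\Omega$. Fix $\rho\in(0,1)$ so small that the compact set
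\[
K:=\{z\in\bar\Di\,:\,\dist(z,D)\le\rho\}
\]
lies in $\Omega$. By proper discontinuity, the set
\[
\Sigma:=\{\sigma\in\Gamma\,:\,\sigma D\cap K\ne\emptyset\}
\]
is finite. Let $m$ be its cardinality. All these objects depend on $S$ only.

\begin{Lm}\label{weight}
There are $q\in H^\infty$ with $q(0)>0$ and $c\in(0,1)$ such that
\begin{itemize}
\item[(a)] the series $\sum_{\gamma\in\Gamma}|q\circ\gamma|$ converges locally uniformly on $\Di$, and its sum is at most $1$;
\item[(b)] $|q|\ge c$ on $K\cap\Di$;
\item[(c)] $q(0)-\sum_{\gamma\ne\id}|q(\gamma(0))|\ge c$.
\end{itemize}
\end{Lm}

\begin{proof}
The surface $\bar S$ lies in an open Riemann surface (its double with one point removed), and every open Riemann surface has a holomorphic $1$-form without zeros \cite[\S 26]{Fo}. Write the lift of such a form to $\Omega$ as $dz/v(z)$, normalized by $v(0)=1$. Then $v$ is holomorphic on $\Di$, continuous and zero-free on $\Omega$, and
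\begin{equation}\label{v}
v\circ\gamma=\gamma'\,v,\qquad \gamma\in\Gamma .
\end{equation}

If $U$ is a small disk centered at $0$, the sets $\gamma U\subset\Di$ are disjoint, and the area of $\gamma U$ is $\int_U|\gamma'|^2\ge|\gamma'(0)|^2\operatorname{area}(U)$. Hence $\sum_\gamma|\gamma'(0)|^2<\infty$. Also $|\gamma'(0)|=1-|\gamma(0)|^2<1$ for $\gamma\ne\id$. By dominated convergence, there is an integer $N\ge2$ with
\begin{equation}\label{N}
\sum_{\gamma\ne\id}|\gamma'(0)|^N\le\frac12 .
\end{equation}

Let $L\subset\Omega$ be compact. The orbit of $0$ has no limit points in $\Omega$, so $|1-\bar az|$ is bounded away from zero for $a$ in this orbit and $z\in L$. Since
\[
|\gamma'(z)|=|\gamma'(0)|\,|1-\bar az|^{-2},\qquad a=\gamma^{-1}(0),
\]
it follows from \eqref{v} and \eqref{N} that $\sum_\gamma|v\circ\gamma|^N$ converges uniformly on $L$. The sum is $\Gamma$-invariant and bounded on $\bar D$, so its supremum $Q$ over $\Omega$ is finite.

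The function $q:=v^N/Q$ satisfies (a). It is continuous and zero-free on $K$, and by \eqref{v} and \eqref{N} the left side of (c) is at least $1/(2Q)$. Thus (b) and (c) hold for small $c$.
\end{proof}

\noindent{\bf 2.2.} Let $h\in H^\infty$, $\|h\|\le1$ and $h(0)\ne0$. By the canonical factorization theorem \cite[Ch.\,II]{Ga},
\[
h(z)=\lambda\prod_j\frac{|a_j|}{a_j}\,\frac{a_j-z}{1-\bar a_jz}\cdot
\exp\Bigl(-\int_{\T}\frac{\zeta+z}{\zeta-z}\,d\mu(\zeta)\Bigr).
\]
Here $|\lambda|=1$, the $a_j$ are the zeros of $h$, and $\mu\ge0$ is a uniquely determined finite measure, which accounts for both the outer and the singular factor. For a Borel set $E\subset\bar\Di$, define $h_E$ by the same formula, omitting $\lambda$, keeping only the zeros that lie in $E$, and integrating over $E\cap\T$. Then
\begin{equation}\label{mult}
|h|\le|h_E|\le1,\qquad\text{and}\qquad
|h|=|h_{E_1}|\cdots|h_{E_s}|\quad\text{if}\quad \bar\Di=E_1\sqcup\dots\sqcup E_s .
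\end{equation}

\begin{Lm}\label{factor}
Let $h$ and $E$ be as above.
\begin{itemize}
\item[(a)] If $\gamma\in\Gamma$ and $h(\gamma(0))\ne0$, then $|(h\circ\gamma)_E|=|h_{\gamma E}\circ\gamma|$.
\item[(b)] If $z\in\Di$ and $\dist(z,E)\ge\rho$, then $|h_E(z)|\ge|h(0)|^{1/\rho^2}$.
\end{itemize}
\end{Lm}

\begin{proof}
In terms of the Green function $\mathcal G(z,a)=\log\bigl|\frac{1-\bar az}{z-a}\bigr|$ and the Poisson kernel $P(z,\zeta)=\frac{1-|z|^2}{|\zeta-z|^2}$, we have
\begin{equation}\label{pot}
-\log|h_E(z)|=\sum_{a_j\in E}\mathcal G(z,a_j)+\int_{E\cap\T}P(z,\zeta)\,d\mu(\zeta).
\end{equation}

(a) The identities
\[
\mathcal G(\gamma(z),a)=\mathcal G(z,\gamma^{-1}(a)),\qquad
P(\gamma(z),\zeta)=P(z,\gamma^{-1}(\zeta))\,|(\gamma^{-1})'(\zeta)|
\]
show that $h\circ\gamma$ has zeros $\gamma^{-1}(a_j)$ and that its measure is the image of $|(\gamma^{-1})'|\,\mu$ under $\gamma^{-1}$. Restricting these data to $E$ amounts to restricting the data of $h$ to $\gamma E$, so (a) follows from \eqref{pot}.

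(b) For $a=a_j\in E$,
\[
\mathcal G(z,a)=\frac12\log\Bigl(1+\frac{(1-|z|^2)(1-|a|^2)}{|z-a|^2}\Bigr)
\le\frac{1-|a|^2}{2\rho^2}\le\frac{1}{\rho^2}\log\frac1{|a|}=\frac{\mathcal G(0,a)}{\rho^2}.
\]
For $\zeta\in E\cap\T$ we have $P(z,\zeta)\le\rho^{-2}=\rho^{-2}P(0,\zeta)$. By \eqref{pot} and \eqref{mult}, $|h_E(z)|\ge|h_E(0)|^{1/\rho^2}\ge|h(0)|^{1/\rho^2}$.
\end{proof}

\noindent{\bf 2.3.} We apply this construction to the sets $\gamma D$. Part (b) of the next lemma says that only $m$ of the resulting factors matter at any given point.

\begin{Lm}\label{tiles}
Let $F\in H^\infty$, $\|F\|\le1$, and suppose that $|F(\gamma(0))|\ge\eta>0$ for all $\gamma\in\Gamma$. Put
\[
F_\gamma:=(F\circ\gamma)_D\circ\gamma^{-1},\qquad\gamma\in\Gamma .
\]
\begin{itemize}
\item[(a)] For every finite set $I\subset\Gamma$ we have $|F|\le\prod_{\gamma\in I}|F_\gamma|\le1$ on $\Di$.
\item[(b)] For every $z\in\Di$ there is a set $J\subset\Gamma$ of $m$ elements such that
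\[
|F(z)|\ge\eta^{1/\rho^2}\prod_{\gamma\in J}|F_\gamma(z)| .
\]
\end{itemize}
\end{Lm}

\begin{proof}
By Lemma \ref{factor}(a), $|F_\gamma|=|F_{\gamma D}|$. The sets $\gamma D$ are disjoint, so \eqref{mult} gives (a).

For (b), write $z=\tau(w)$ with $\tau\in\Gamma$ and $w\in D$, and put
\[
J:=\tau\Sigma,\qquad E:=\bar\Di\setminus\bigcup_{\sigma\in\Sigma}\sigma D .
\]
The set $\tau E$ and the sets $\gamma D$, $\gamma\in J$, form a partition of $\bar\Di$. By \eqref{mult} and Lemma \ref{factor}(a),
\[
|F(z)|=|(F\circ\tau)_E(w)|\prod_{\gamma\in J}|F_\gamma(z)| .
\]
The sets $\sigma D$, $\sigma\in\Sigma$, cover $K$, so $\dist(w,E)\ge\rho$. By Lemma \ref{factor}(b), applied to $F\circ\tau$, the first factor on the right is at least $\eta^{1/\rho^2}$.
\end{proof}

\section{Proof of Theorem \ref{te1}}

Our bounds will depend only on $\delta$ and $S$, so the components of $S'$ can be treated separately. Thus we may assume that $S'=\Di/\Gamma'$ for a subgroup $\Gamma'\subset\Gamma$, and we identify $H^\infty(S')$ with the algebra of $\Gamma'$-invariant functions in $H^\infty$. We also assume $g\not\equiv0$, since otherwise $G=0$ will do.

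Invariance will come from the following observation. If functions $\varphi_\gamma$, $\gamma\in\Gamma$, depend only on the coset $\Gamma'\gamma$, then
\begin{equation}\label{perm}
(\varphi_{\sigma\gamma}\circ(\sigma\gamma)^{-1})\circ\sigma=\varphi_\gamma\circ\gamma^{-1},\qquad\sigma\in\Gamma' .
\end{equation}
So composition with an element of $\Gamma'$ only permutes the family $(\varphi_\gamma\circ\gamma^{-1})_{\gamma\in\Gamma}$.

\medskip
\noindent{\em Step 1. Making $f$ large on the orbit of $0$.}
Choose numbers $\lambda_\gamma\in\T$, depending only on $\Gamma'\gamma$, such that $\lambda_\gamma\, g(\gamma(0))\,\overline{f(\gamma(0))}\ge0$. With $q$ and $c$ from Lemma \ref{weight}, put
\[
k:=\sum_{\gamma\in\Gamma}\lambda_\gamma\,q\circ\gamma^{-1},\qquad
F:=\frac{f+gk}{2},\qquad \eta:=\frac{c\delta}{2}.
\]
By Lemma \ref{weight}(a) and \eqref{perm}, $k$ and $F$ lie in the closed unit ball of $H^\infty(S')$. At a point $x=\gamma(0)$, the choice of $\lambda_\gamma$ and Lemma \ref{weight}(c) give
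\[
2|F(x)|\ge|f(x)+\lambda_\gamma q(0)g(x)|-|g(x)|\sum_{\sigma\ne\id}|q(\sigma(0))|
\ge|f(x)|+c|g(x)|\ge c\delta .
\]
Also $|F|+|g|\ge\frac12(|f|-|g|)+|g|\ge\delta/2$ on $\Di$. Therefore
\begin{equation}\label{F}
|F(\gamma(0))|\ge\eta\quad\text{for all }\gamma\in\Gamma,\qquad\quad
|F|+c|g|\ge\eta\quad\text{on }\Di .
\end{equation}

\medskip
\noindent{\em Step 2. Correcting each factor.}
Put $\varepsilon:=\eta^{1/\rho^2}\le\eta$ and $T:=T(\varepsilon)$. For $\gamma\in\Gamma$, consider the two functions
\[
a_\gamma:=(F\circ\gamma)_D,\qquad b_\gamma:=q\cdot(g\circ\gamma).
\]
They lie in the closed unit ball of $H^\infty$ and depend only on $\Gamma'\gamma$. On $K\cap\Di$, by \eqref{mult}, Lemma \ref{weight}(b) and \eqref{F},
\[
|a_\gamma|+|b_\gamma|\ge|F\circ\gamma|+c\,|g\circ\gamma|\ge\varepsilon .
\]
On $\Di\setminus K$ we have $|a_\gamma|\ge\varepsilon$, by Lemma \ref{factor}(b) and \eqref{F}. So Theorem A, applied once for each coset, provides functions $G_\gamma\in H^\infty$, depending only on $\Gamma'\gamma$, with $|G_\gamma|\le T$ and $|a_\gamma+b_\gamma G_\gamma|\ge1/T$.

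Let $F_\gamma=a_\gamma\circ\gamma^{-1}$ be the factors of Lemma \ref{tiles}, and put $u_\gamma:=(qG_\gamma)\circ\gamma^{-1}$. Then
\begin{equation}\label{u}
|F_\gamma+gu_\gamma|\ge\frac1T\qquad\text{and}\qquad\sum_{\gamma\in\Gamma}|u_\gamma|\le T\qquad\text{on }\Di .
\end{equation}
The second inequality, together with locally uniform convergence of the series, comes from Lemma \ref{weight}(a).

\medskip
\noindent{\em Step 3. Multiplying the corrections.}
On the set $X:=\{z\in\Di: F(z)\ne0\}$ define
\[
\Psi:=F\prod_{\gamma\in\Gamma}\Bigl(1+\frac{gu_\gamma}{F_\gamma}\Bigr).
\]
Since $|F_\gamma|\ge|F|$, the product converges absolutely and locally uniformly on $X$. By \eqref{perm}, applied to $\varphi_\gamma=qG_\gamma/a_\gamma$, the function $\Psi$ is $\Gamma'$-invariant. We prove two estimates on $X$.

First, let $I\subset\Gamma$ be finite. Expanding the product and using $|g|\le1$, and then Lemma \ref{tiles}(a), we get
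\[
|F|\,\Bigl|\prod_{\gamma\in I}\Bigl(1+\frac{gu_\gamma}{F_\gamma}\Bigr)-1\Bigr|
\le|g|\,|F|\prod_{\gamma\in I}\Bigl(1+\frac{|u_\gamma|}{|F_\gamma|}\Bigr)
\le|g|\prod_{\gamma\in I}\bigl(|F_\gamma|+|u_\gamma|\bigr).
\]
As $|F_\gamma|\le1$, the last product is at most $e^T$ by \eqref{u}. Letting $I$ exhaust $\Gamma$ gives
\begin{equation}\label{upper}
|\Psi-F|\le e^T|g| .
\end{equation}

Second, \eqref{u} shows that for every $\gamma$
\[
\Bigl|1+\frac{gu_\gamma}{F_\gamma}\Bigr|^{-1}
=\Bigl|1-\frac{gu_\gamma}{F_\gamma+gu_\gamma}\Bigr|\le1+T|u_\gamma|\le e^{T|u_\gamma|}.
\]
Given $z\in X$, take the set $J$ from Lemma \ref{tiles}(b). At the point $z$ we obtain
\begin{equation}\label{lower}
|\Psi|\ge\varepsilon\prod_{\gamma\in J}|F_\gamma+gu_\gamma|\,\prod_{\gamma\notin J}e^{-T|u_\gamma|}
\ge\varepsilon\,T^{-m}e^{-T^2}.
\end{equation}

The zeros of $F$ and $g$ are isolated. By \eqref{upper}, the quotient $H:=(\Psi-F)/g$ therefore extends to a $\Gamma'$-invariant holomorphic function on $\Di$ with $\|H\|\le e^T$. Put $G:=k+2H\in H^\infty(S')$. Then $\Phi=f+gG=2(F+gH)$ coincides with $2\Psi$ on the dense set $X$. By \eqref{lower}, $\Phi$ is invertible in $H^\infty(S')$, and
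\begin{equation}\label{final}
\|G\|\le1+2e^T,\qquad\|\Phi^{-1}\|\le\frac{T^me^{T^2}}{2\varepsilon},
\end{equation}
where $\varepsilon=(c\delta/2)^{1/\rho^2}$ and $T=T(\varepsilon)$. Since $c$, $\rho$ and $m$ depend only on $S$, Theorem \ref{te1} follows.\qed

\section{Proofs of Theorems \ref{te2} and \ref{te3}}

\begin{proof}[Proof of Theorem \ref{te2}]
Suppose $af+bg=1$ in $H^\infty(S')$, and let $B$ be the largest of the norms of $a,b,f,g$. Then $f/B$ and $g/B$ satisfy the hypotheses of Theorem \ref{te1} with $\delta=B^{-2}$. So $f+gG$ is invertible for some $G\in H^\infty(S')$. Moreover, $\|G\|$ and $\|(f+gG)^{-1}\|$ are bounded in terms of $B$ and $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{te3}]
We carry out the usual elimination over a $B$-ring (cf.\ \cite{DV}) and keep track of norms. Call a function {\em controlled} if its norm is bounded in terms of $M$, $n$ and $S$. The case $n=1$ is trivial, so let $n\ge2$ and $A=(a_{ij})$.

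Expansion of the determinant along the first column gives $\sum_ib_ia_{i1}=1$ with controlled $b_i$. Put $f:=a_{21}$ and $g:=\sum_{i\ne2}b_ia_{i1}$, so that $b_2f+g=1$. By the preceding proof, there is a controlled $G$ such that $\Phi=f+gG$ has a controlled inverse.

For each $i\ne2$, add $Gb_i$ times row $i$ to row $2$. The $(2,1)$ entry becomes $\Phi$. Next add $(1-a_{11})\Phi^{-1}$ times row $2$ to row $1$. The $(1,1)$ entry becomes $1$. Finally, clear the rest of the first column and of the first row by $n-1$ row operations and $n-1$ column operations.

These $3n-2$ multiplications by elementary matrices with controlled entries turn $A$ into $\operatorname{diag}(1,A_1)$, where $A_1\in SL_{n-1}(H^\infty(S'))$ has controlled entries. The inverse of an elementary matrix is elementary, with entries of the same norms. By induction, $A$ is a product of at most
\[
\sum_{j=2}^n(3j-2)=(n-1)\Bigl(\frac{3n}{2}+1\Bigr)
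\]
elementary matrices with controlled entries.
\end{proof}

\end{document}
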